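\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfN}{\mathsf{N}}
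\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\gldim}{\operatorname{gl.dim}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\refl}{\operatorname{\mathsf{ref}}}

\begin{document}

\title[Singularities admitting semi-steady NCCRs]{Singularities admitting semi-steady\\ non-commutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the singularities that admit a semi-steady non-commutative crepant resolution (NCCR), in every dimension over an algebraically closed field of characteristic zero, together with the modules giving these NCCRs.
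A steady NCCR exists exactly for quotient singularities, which answers a question of Iyama and Nakajima.
A semi-steady NCCR that is not steady exists exactly for the quotients of the hypersurfaces $uv=w^2-g(t_1,\dots,t_{d-2})^2$, where $g\neq0$ and $g(0)=0$, by finite groups that act freely in codimension one and preserve the class of the ideal $(u,w+g)$.
As a special case, a consistent dimer model gives a semi-steady NCCR if and only if it is regular. Nakajima obtained this for isoradial dimer models.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Overview and Motivations}

Van den Bergh's non-commutative crepant resolutions \cite{VdB2} are endomorphism algebras that behave homologically like crepant resolutions.
Skew group algebras provide them for quotient singularities, and consistent dimer models provide them for $3$-dimensional Gorenstein toric singularities \cite{Bro,IU}.
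This paper goes in the opposite direction: we recover a singularity from the shape of a module giving such an algebra.

Fix an algebraically closed field $k$ of characteristic zero.
By a \emph{singularity} we mean a complete local Cohen--Macaulay normal domain which is a $k$-algebra with residue field $k$.

\begin{definition}
A non-zero reflexive module $M$ over a Cohen--Macaulay normal domain $R$ \emph{gives an NCCR} if $\Lambda=\End_R(M)$ is a maximal Cohen--Macaulay (MCM) $R$-module and $\gldim\Lambda_\fkp=\dim R_\fkp$ for each prime $\fkp$ of $R$.
\end{definition}

As an $R$-module, $\End_R(M)$ usually has many more indecomposable summands than $M$.
The first two conditions below, taken from \cite{IN} and \cite{Nak}, limit the summands that may occur.
We write $M^*=\Hom_R(M,R)$.

\begin{definition}
A reflexive module $M$ over a complete local normal domain $R$ is called
\begin{enumerate}[\rm(1)]
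\item \emph{steady} if $R\in\add_RM$ and $\End_R(M)\in\add_RM$;
\item \emph{semi-steady} if $R\in\add_RM$ and, for each indecomposable summand $X$ of $M$, the module $\Hom_R(X,M)$ lies in $\add_RM$ or in $\add_RM^*$;
\item \emph{splitting} if all its indecomposable summands have rank one.
\end{enumerate}
The same adjectives are applied to an NCCR given by $M$.
\end{definition}

The following is known. A dimer model is called \emph{regular} if it is homotopy equivalent to a regular hexagonal or a square dimer model. As in \cite{Nak}, bivalent nodes are always assumed to have been removed.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}[\rm(1)]
\item {\rm(Iyama--Nakajima \cite[Theorem~1.5, Corollary~1.7]{IN})}
The singularities with a steady splitting NCCR are the quotient singularities by finite abelian groups.
The consistent dimer models giving steady NCCRs are, up to homotopy equivalence, the regular hexagonal ones.
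\item {\rm(Nakajima \cite[Theorems~1.8 and~4.2]{Nak})}
A consistent dimer model is homotopy equivalent to a square one if and only if it is isoradial and gives a semi-steady NCCR that is not steady. Its toric diagram is then a parallelogram.
\end{enumerate}
\end{theorem}

Both statements concern splitting NCCRs. The second is moreover confined to Gorenstein toric singularities of dimension three, and to isoradial dimer models.
Iyama and Nakajima asked whether every singularity with a steady NCCR is a quotient singularity \cite[Section~1.1]{IN}, and Nakajima found semi-steady NCCRs of some non-toric singularities \cite[Examples~2.7 and~2.8]{Nak}. This leads to the general problem.

\begin{question}\label{question}
Which singularities have a semi-steady NCCR, and which modules give one?
\end{question}

\subsection{The classification of semi-steady NCCRs}

We answer Question~\ref{question} completely. Besides power series rings, the answer involves one family of hypersurfaces.
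For $d\ge3$ and a non-zero element $g$ of the maximal ideal of $k[[t_1,\dots,t_{d-2}]]$, put
\[
S_g\coloneqq k[[u,v,w,t_1,\dots,t_{d-2}]]/(uv-w^2+g^2),\qquad I_\pm\coloneqq(u,w\pm g)\subset S_g.
\]
For $d=3$ and $g=t_1$ this is the conifold.
Each automorphism of $S_g$ either preserves or exchanges the isomorphism classes of $I_+$ and $I_-$ (see Lemma~\ref{hypersurface}).

\begin{theorem}[see Theorem~\ref{main}]\label{main_intro}
Let $R$ be a singularity of dimension $d$.
\begin{enumerate}[\rm(1)]
\item $R$ has a steady NCCR if and only if $R\cong k[[x_1,\dots,x_d]]^G$ for a finite group $G\subset\GL(d,k)$.
\item $R$ has a semi-steady NCCR that is not steady if and only if $R\cong S_g^G$ for some $g$ and some finite group $G$ of $k$-automorphisms of $S_g$ that acts freely in codimension one and preserves the isomorphism class of $I_+$.
\end{enumerate}
Up to multiplicities of summands, the only modules giving semi-steady NCCRs of $R$ are $k[[x_1,\dots,x_d]]$ in case {\rm(1)}, and $S_g\oplus I_+$ and $S_g\oplus I_-$ in case {\rm(2)}.
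\end{theorem}

Here $R$ need not be toric or Gorenstein, and the NCCR need not be splitting.
Part (1) settles the question of Iyama and Nakajima.
For toric singularities the theorem becomes a condition on the rays of the cone (Corollary~\ref{toric}).
For dimer models it shows that isoradiality in Theorem~\ref{known}(2) is automatic.

\begin{corollary}[see Corollary~\ref{dimer}]
A consistent dimer model gives a semi-steady NCCR if and only if it is regular.
\end{corollary}

The proof has two parts.
In Section~\ref{sec_cover} we attach a tensor category to a semi-steady module and use it to construct a Galois cover $R\subset S$ over which the module reduces to $S\oplus I$, with $I$ of rank one.
The construction of the cover adapts an argument of Biswas and O'Sullivan on finite vector bundles \cite{BOS}, which rests on work of Deligne \cite{Del}, Andr\'e--Kahn \cite{AK} and O'Sullivan \cite{OS}.
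In Section~\ref{sec_two} we determine when $S\oplus I$, with $I\not\cong I^*$, gives an NCCR. The point is to show that a certain small modification has closed fibre $\PP^1$, whatever the dimension.
We use the rationality theorem of Stafford--Van den Bergh \cite{SVdB} and finite generation \cite{BCHM}. We also borrow the use of a trivial canonical sheaf to prove generation from Bridgeland--King--Reid \cite{BKR}, and tilting for one-dimensional fibres from Van den Bergh \cite{VdB1}.
Section~\ref{sec_main} combines the two parts and treats toric singularities and dimer models. Section~\ref{sec_ex} contains examples.

Two related lines of work should be mentioned.
NCCRs of hypersurfaces $uv=f$ built from ideals such as $I_\pm$ are familiar (see \cite{BIKR,IW2}, and also \cite{Tom2}); the content of Section~\ref{sec_two} is the converse.
Tomonaga \cite{Tom1} has classified the splitting NCCRs of Gorenstein toric singularities with class group of rank one. His list includes the modules in Corollary~\ref{toric}(2) when $R$ is Gorenstein. We do not use that classification.

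\subsection*{Notations and Conventions}
Rings are noetherian and modules are finitely generated.
We write $\refl R$ for the category of reflexive $R$-modules, and $\add_RM$ for the category of summands of finite direct sums of copies of $M$.
Being steady, being semi-steady and giving an NCCR depend only on $\add_RM$.
For a rank one reflexive module $I$, its $n$-th reflexive power is $I^{(n)}$ and its class in the class group is $[I]$.

A \emph{cover} of a complete local normal domain $R$ is a module-finite extension $R\subset S$ of normal domains that is \'etale over all height one primes. It is \emph{Galois} if the extension of fraction fields is.
A finite group $G$ of automorphisms of $S$ \emph{acts freely in codimension one} if $S^G\subset S$ is a cover.

We often use \cite[Proposition~2.17]{IW1}: if $R$ is local with a canonical module and $\Lambda=\End_R(M)$ is MCM, then $M$ gives an NCCR if and only if $\gldim\Lambda=\dim R$, and in that case every $\Lambda$-module that is MCM over $R$ is projective.

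\section{\bf Semi-steady modules and Galois covers}\label{sec_cover}

In this section $(R,\fkm)$ is a complete local normal domain which is a $k$-algebra with residue field $k$. Every cover of $R$ is again such a ring.

\subsection{Preliminaries on reflexive modules}

The category $\refl R$ is Krull--Schmidt. With the product $X\boxtimes Y\coloneqq(X\otimes_RY)^{**}$ it is a rigid symmetric monoidal category. We have $\Hom_R(X,Y)\cong X^*\boxtimes Y$, and the categorical trace of an endomorphism is its trace over the fraction field. In particular the dimension of an object is its rank.
These facts follow by localizing at height one primes, where reflexive modules are free.

Let $\calJ$ be the Jacobson radical of $\refl R$. The first assertion of the next lemma is standard in the theory of tensor categories (cf.\ \cite{AK,BOS}).

\begin{lemma}\label{radical}
\leavevmode
\begin{enumerate}[\rm(a)]
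\item $\calJ$ is a tensor ideal: if $f\in\calJ$, then $f\boxtimes1_Z\in\calJ$ for all $Z\in\refl R$.
\item If $X\in\refl R$ has rank $r>0$ and $\End_R(X)$ is a free $R$-module, then $X\cong I^{\oplus r}$ with $I$ of rank one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We claim that $f\colon X\to Y$ lies in $\calJ$ if and only if $\tr(f\circ f')\in\fkm$ for all $f'\colon Y\to X$.
Both conditions define ideals, so we may assume that $X$ and $Y$ are indecomposable.
If $f\notin\calJ$, then $f$ is invertible and $\tr(f\circ f^{-1})=\rank Y\notin\fkm$.
If $f\in\calJ$, then $f\circ f'-\lambda$ is invertible for all $\lambda\in k^\times$. The characteristic polynomial of $f\circ f'$, whose coefficients lie in $R$, therefore has no non-zero root modulo $\fkm$, and $\tr(f\circ f')\in\fkm$. This proves the claim.
Now (a) follows from $\tr((f\boxtimes1_Z)\circ h)=\tr(f\circ h')$, where $h'$ is the partial trace of $h$ over $Z$.

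(b) Write $X=\bigoplus_iX_i^{\oplus m_i}$ with $m_i>0$ and pairwise non-isomorphic indecomposable $X_i$.
By (a), the adjunction $\End_R(X)\cong\Hom_R(R,X^*\boxtimes X)$ descends to $(\refl R)/\calJ$.
Comparing dimensions over $k$ gives $\sum m_i^2=r^2=(\sum m_i\rank X_i)^2$. Hence there is only one $X_i$, and it has rank one.
\end{proof}

For a module $Y$ and a ring automorphism $\gamma$, we denote by $Y^\gamma$ the twist of $Y$ by $\gamma$.

\begin{lemma}\label{galois}
Let $R\subset S$ be a Galois cover with group $G$, and let $X,Y,T\in\refl S$.
\begin{enumerate}[\rm(a)]
\item There are isomorphisms
\[
S\boxtimes X\cong\bigoplus_{\gamma\in G}X^\gamma,\quad
\Hom_R(X,Y)\cong\bigoplus_{\gamma\in G}\Hom_S(X,Y^\gamma),\quad
\Hom_R(X,R)\cong\Hom_S(X,S),
\]
the first being $S$-linear for the action on the left factor.
\item Suppose that $S\in\add_ST$ and $T^\gamma\cong T$ for all $\gamma\in G$. Then $R$ is Cohen--Macaulay and $T$ gives an NCCR of $R$ if and only if $S$ is Cohen--Macaulay and $T$ gives an NCCR of $S$.
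\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first map is $s\otimes x\mapsto(\gamma(s)x)_\gamma$, the second is the decomposition into semilinear maps, and the third is induced by the trace $S\to R$. All modules involved are reflexive, and the maps are bijective over height one primes, where $\Spec S\to\Spec R$ is a $G$-torsor.

(b) By (a), $\End_R(T)$ is $G$-graded, with identity component $\End_S(T)$ and with a unit in each component. So it is a crossed product of $\End_S(T)$ by $G$.
The two algebras therefore have the same depth over $R$. They also have the same global dimension, because $|G|$ is invertible (see \cite[7.5.6]{MR}).
Finally, $R$ and $S$ are $R$-module summands of both algebras.
\end{proof}

\subsection{Covers arising from tensor categories}

The next proposition is the analogue for local rings of the main theorem of \cite{BOS}, and we follow the strategy of that paper. The splitting theorem of \cite{AK,OS} is used there to lift an algebra. Since $R$ is complete, this can be done directly with Hochschild's averaging argument.

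\begin{proposition}\label{cover}
Let $\calA\subset\refl R$ be a full subcategory that contains $R$, has finitely many indecomposable objects up to isomorphism, and is closed under direct sums, summands, $\boxtimes$ and duals.
Then there is a Galois cover $R\subset S$ such that $\calA=\add_RS$ and $S\boxtimes X$ is a free $S$-module for every $X\in\calA$.
\end{proposition}

\begin{proof}
In this proof $\calJ$ denotes the radical of $\calA$. Its powers $\calJ^n$ are tensor ideals. As $\calA$ has an additive generator, they define the $\fkm$-adic topology on each $\Hom$ module.

\emph{Step 1: the quotient category.}
By Lemma~\ref{radical}(a), $\calA/\calJ$ is a semisimple abelian rigid symmetric monoidal category. Its unit has endomorphism ring $k$, its objects have non-negative integral dimensions, and it has a tensor generator.
Deligne's theorem \cite[7.1 and 6.20]{Del} says that such a category is tensor equivalent to $\Rep H$ for a linear algebraic group $H$ over $k$.
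Since the category is semisimple with finitely many simple objects, the coordinate ring $\calO(H)$ is finite dimensional, so $H$ is finite.
The reduction functor $\calA\to\Rep H$ is full and reflects isomorphisms.

Choose $S\in\calA$ reducing to $\calO(H)$. Then $\calA=\add_RS$, and $R$ occurs exactly once as a summand of $S$.
Lift the multiplication of $\calO(H)$ to a product $S\boxtimes S\to S$, written $xy$. Lift the characteristic function of the diagonal of $H\times H$ to a morphism $e\colon R\to S\boxtimes S$.
We describe morphisms by formulas over the fraction field and write $e(1)=\sum e'\otimes e''$.
Modulo $\calJ$, the product is associative and commutative, and
\begin{equation}\label{separable}
\sum e'(e''x)\equiv x,\qquad \sum e'\otimes e''x\equiv\sum xe'\otimes e''.
\end{equation}
If a formula contains a morphism in $\calJ^n$, then changing its other constituents modulo $\calJ$ does not change it modulo $\calJ^{n+1}$.

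\emph{Step 2: the algebra structure.}
Suppose that $a(x,y,z)\coloneqq(xy)z-x(yz)$ lies in $\calJ^n$, where $n\ge1$. Put $h(x,y)\coloneqq\sum e'a(e'',x,y)$, so $h\in\calJ^n$.
Every bilinear product satisfies
\[
a(sx,y,z)-a(s,xy,z)+a(s,x,yz)=s\,a(x,y,z)+a(s,x,y)\,z.
\]
Substitute $s=e''$, multiply by $e'$ on the left and sum. By \eqref{separable} we obtain
\[
a(x,y,z)\equiv x\,h(y,z)-h(xy,z)+h(x,yz)-h(x,y)\,z\pmod{\calJ^{n+1}}.
\]
Hence the associator of the product $xy+h(x,y)$ lies in $\calJ^{n+1}$.
Iterating and passing to the limit, we may assume that the product is associative.

Let $s\in S=\Hom_R(R,S)$ lift the unit of $\calO(H)$. Left and right multiplication by $s$ reduce to the identity, so they are bijective. The solutions of $sx=s$ and $xs=s$ are then a left and a right unit, so $S$ is unital.

Suppose that $c(x,y)\coloneqq xy-yx$ lies in $\calJ^n$, where $n\ge1$, and put $b(x)\coloneqq\sum e'c(x,e'')$.
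Multiply the identity $c(x,e''y)=c(x,e'')y+e''c(x,y)$ by $e'$ on the left and sum. We get $y\,b(x)\equiv b(x)\,y+c(x,y)$, that is,
\[
c(x,y)\equiv c(y,b(x))\equiv0\pmod{\calJ^{n+1}}.
\]
Thus $c=0$, and $S$ is a commutative $R$-algebra.

\emph{Step 3: $S$ is the required cover.}
The trace form $S\to S^*$ reduces to that of $\calO(H)$, so it is an isomorphism. Hence $S$ is \'etale over the height one primes of $R$.
Being reflexive, $S$ is normal by Serre's criterion. So it is a product of normal domains, each of which contains $R$ as a summand, by the trace. As $R$ occurs only once in $S$, the ring $S$ is a domain.

Let $X\in\calA$ have rank $r$ and reduce to $V$. There is an isomorphism $\calO(H)^{\oplus r}\to\calO(H)\otimes V$ of $\calO(H)$-modules in $\Rep H$.
Lift its restriction to $k^{\oplus r}$ to a morphism $R^{\oplus r}\to S\boxtimes X$, and extend $S$-linearly. The resulting map $S^{\oplus r}\to S\boxtimes X$ reduces to an isomorphism, so it is one.

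In particular the $S$-algebra $S\boxtimes S$ is a free $S$-module. Its discriminant is a unit in codimension one, hence a unit. So it is finite \'etale over the strictly henselian ring $S$, and is a product of copies of $S$. Therefore the cover is Galois.
\end{proof}

\subsection{The structure of semi-steady modules}

We can now describe all semi-steady modules, whether or not they give NCCRs.

\begin{theorem}\label{structure}
A module $M\in\refl R$ is semi-steady if and only if there are a Galois cover $R\subset S$, with group $G$, and a rank one module $I\in\refl S$ such that
\[
I^\gamma\cong I\ \text{ for all }\gamma\in G,\qquad \add_RM=\add_R(S\oplus I).
\]
For any such pair $(S,I)$, the module $M$ is steady if and only if $I\cong I^*$ as $S$-modules. If $M$ is steady, the pair can be chosen with $I=S$.
\end{theorem}

\begin{proof}
Let $M$ be semi-steady, and put
\[
\calA\coloneqq\{X\in\refl R\mid X\boxtimes M\in\add_RM\}.
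\]
This category contains $R$ and is closed under direct sums, summands and $\boxtimes$. It is contained in $\add_RM$, because $R\in\add_RM$.

We show that $\calA$ is closed under duals. Let $X\in\calA$ have rank $r>0$. The modules $(\bigwedge^jX)^{**}$ are summands of $X^{\boxtimes j}$, so they lie in $\calA$.
In particular $\calA$ contains all positive reflexive powers of $D\coloneqq(\bigwedge^rX)^{**}$. These fall into finitely many isomorphism classes, so $[D]$ is torsion and $D^*\in\calA$.
Hence $X^*\cong(\bigwedge^{r-1}X)^{**}\boxtimes D^*\in\calA$.
Proposition~\ref{cover} now gives a Galois cover $S$ with $\calA=\add_RS$.

Let $N$ be the sum of those indecomposable summands of $M$ that are not in $\calA$. If $N=0$, we take $I=S$.
This happens when $M$ is steady: then $M^*\in\add_R\End_R(M)\subset\add_RM$, so $M\in\add_RM^*$ and $M\boxtimes M\in\add_R\End_R(M)\subset\add_RM$.

Suppose that $N\ne0$. If $X^*\boxtimes M\in\add_RM$, then $X^*\in\calA$ and so $X\in\calA$. Semi-steadiness therefore forces $N^*\boxtimes M\in\add_RM^*$, and dually $N\boxtimes M^*\in\add_RM$. Consequently
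\[
N\boxtimes N^*\boxtimes M\in\add_R(N\boxtimes M^*)\subset\add_RM,
\]
which says that $N\boxtimes N^*\in\calA$.
Thus $\End_S(S\boxtimes N)\cong S\boxtimes N\boxtimes N^*$ is a free $S$-module. By Lemma~\ref{radical}(b) for $S$, we have $S\boxtimes N\cong I^{\oplus r}$ with $I\in\refl S$ of rank one.
The group $G$ acts semilinearly on $S\boxtimes N$, so $I^\gamma\cong I$ for all $\gamma$.
As an $R$-module, $S\boxtimes N$ has $N$ as a summand, and it lies in $\add_RM$ since $S\in\calA$. Hence $\add_RM=\add_R(S\oplus I)$.

Conversely, let $(S,I)$ be as in the statement and put $T=S\oplus I$. Then $R\in\add_RT$, and Lemma~\ref{galois}(a) gives
\[
\Hom_R(S,T)\cong T^{\oplus|G|},\qquad \Hom_R(I,T)\cong(I^*\oplus S)^{\oplus|G|}\cong(T^*)^{\oplus|G|}.
\]
So $T$ is semi-steady, and it is steady if and only if $I^*\in\add_RT$.
Applying $S\boxtimes-$, we see that this is equivalent to $I^*\in\add_ST$, and so to $I^*\cong I$.
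\end{proof}

\section{\bf NCCRs with two summands of rank one}\label{sec_two}

By Theorem~\ref{structure} and Lemma~\ref{galois}(b), it remains to understand NCCRs given by modules of the form $S\oplus I$. The aim of this section is the following result.

\begin{theorem}\label{two}
Let $S$ be a singularity and $I$ a rank one reflexive $S$-module with $I\not\cong I^*$.
Then $S\oplus I$ gives an NCCR if and only if $(S,I)$ is isomorphic to $(S_g,I_+)$ or $(S_g,I_-)$ for some $g$.
\end{theorem}

\subsection{Deformations of the $A_1$ singularity}

\begin{lemma}\label{deform}
Let $B$ be a complete local Cohen--Macaulay ring, and let $I,I'$ be MCM $B$-modules with a pairing $I\otimes_BI'\to B$.
Let bars denote reduction modulo a regular sequence $z=(z_1,\dots,z_s)$.
Suppose that $\bar B$ is a normal domain, that $\bar I$ has rank one, that the pairing induces $\bar I'\cong\bar I^*$, and that $\bar B\oplus\bar I$ gives an NCCR.
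Then $B$ is a normal domain, $I$ has rank one, the pairing induces $I'\cong I^*$, and $B\oplus I$ gives an NCCR. Moreover $\End_B(B\oplus I)/(z)\cong\End_{\bar B}(\bar B\oplus\bar I)$.
\end{lemma}

\begin{proof}
The ring $B$ is a normal domain by \cite[5.12.7]{EGA}. Its localization at the prime $(z)$ is regular, so $I$ and $I'$ are free there and have rank one.
Let $J\subset B$ be the image of the pairing. Since $\bar I$ is free in codimension one, $V(J)$ has dimension at most $(\dim\bar B-2)+s=\dim B-2$.
So $I'\to I^*$ is an isomorphism in codimension one, and hence an isomorphism.
Thus $\Lambda=\End_B(B\oplus I)=B\oplus I\oplus I'\oplus B$ is MCM and has the stated reduction.
As $z$ is a central regular sequence in the radical of $\Lambda$ and $\gldim\Lambda/(z)$ is finite, we have $\gldim\Lambda=\gldim\Lambda/(z)+s=\dim B$.
\end{proof}

\begin{lemma}\label{hypersurface}
Let $S=k[[u,v,w,t]]/(uv-w^2+h)$, where $t=(t_1,\dots,t_{d-2})$ and $h\in(t)k[[t]]$. Then $S$ is a singularity.
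It has a non-free MCM module of rank one if and only if $h=g^2$ for some $g\in k[[t]]$, possibly zero.
In that case these modules are $I_\pm=(u,w\pm g)$, we have $I_+^*\cong I_-$, and both $S\oplus I_\pm$ give NCCRs. Furthermore $I_+\cong I_-$ if and only if $g=0$.
\end{lemma}

\begin{proof}
The ring $\bar S=S/(t)$ is the $A_1$ surface singularity, so $S$ is a normal domain.
Since $S$ has multiplicity two, its non-free MCM modules of rank one correspond to the reduced matrix factorizations of size two.
Put $f=w^2-h$. By Kn\"orrer periodicity \cite{Kno}, \cite[Theorem~12.10]{Yos}, the assignment
\[
(\varphi,\psi)\longmapsto\left(\begin{pmatrix}\varphi&u\\v&\psi\end{pmatrix},\begin{pmatrix}\psi&-u\\-v&\varphi\end{pmatrix}\right)
\]
is a bijection from the isomorphism classes of reduced matrix factorizations of $f$ to those of $f-uv$.
So the modules in question correspond bijectively to the ordered factorizations of $f$ into two non-units, up to units.
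By Weierstrass preparation these are $(w-g,w+g)$ and $(w+g,w-g)$ with $g^2=h$. They give $I_+$ and $I_-$, and they coincide exactly when $g=0$.

The pairing $I_+\otimes I_-\to S$, $x\otimes y\mapsto xy/u$, reduces modulo $(t)$ to the self-duality of $(u,w)\subset\bar S$.
The module $\bar S\oplus(u,w)\cong k[[a,b]]$ gives an NCCR of $\bar S=k[[a^2,ab,b^2]]$. The remaining assertions follow from Lemma~\ref{deform}.
\end{proof}

\subsection{A small modification with fibre $\PP^1$}

We first work with local rings of varieties, where the results of birational geometry apply.

\begin{proposition}\label{small}
Let $(B,\fkm)$ be the local ring of a $k$-variety at a closed point, and assume that $B$ is normal and Gorenstein.
Let $I\in\refl B$ have rank one, with $I\not\cong I^*$, and suppose that $T=B\oplus I$ gives an NCCR.
Then there are a projective birational morphism $\pi\colon X\to\Spec B$ and an ample line bundle $L$ on $X$ with the following properties.
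\begin{enumerate}[\rm(a)]
\item $X$ is normal and Cohen--Macaulay, $\omega_X\cong\calO_X$, and $\pi$ is an isomorphism over the locus where $I$ is free.
\item $\RG(X,L^n)=I^{(n)}$ for $n\ge-1$, compatibly with multiplication.
\item The scheme-theoretic closed fibre $F$ is isomorphic to $\PP^1$, and $L$ is generated by two global sections.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: $B$ has canonical singularities.}
Spread $B$ and $I$ out to a normal Gorenstein affine variety $Z$, with closed point $o$, such that $\omega_Z\cong\calO_Z$ and the corresponding endomorphism algebra $\Lambda_Z$ is MCM.
The localization of $\Lambda_Z\otimes_k\Lambda_Z^{\rm op}$ at $(o,o)$ has finite global dimension, because its simple modules are tensor products of simple modules of finite projective dimension.
So the bimodule $\Lambda_Z$ has finite projective dimension near $(o,o)$. It is supported on the diagonal, so after shrinking $Z$ it has finite projective dimension, and $\gldim\Lambda_Z<\infty$.
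As $Z$ is Gorenstein, $\Lambda_Z$ is an NCCR \cite[Lemma~4.2]{VdB2}.
A normal affine variety with an NCCR has rational singularities \cite[Theorem~1.1]{SVdB}, and rational Gorenstein singularities are canonical \cite[Corollary~5.24]{KM}.

\emph{Step 2: construction of $X$.}
On a variety with canonical singularities, the algebra $\bigoplus_{n\ge0}\calO(nD)$ is finitely generated for every Weil divisor $D$. This follows from \cite[Theorem~1.2]{BCHM}, applied on a small $\QQ$-factorialization \cite[Corollary~1.4.3]{BCHM}.
Put
\[
X\coloneqq\Proj\bigoplus_{n\ge0}I^{(n)}.
\]
By \cite[Lemma~6.2]{KM}, $X$ is normal, $\pi$ is an isomorphism in codimension one, and the strict transform $D$ of a divisor defining $I$ is $\QQ$-Cartier and ample.
Hence $\omega_X\cong\calO_X$ and $X$ has canonical singularities. The sheaves $L_n\coloneqq\calO_X(nD)$, $n\in\ZZ$, are Cohen--Macaulay \cite[Corollary~5.25]{KM}. This proves (a).

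Since $\pi$ is small, $\Hom_X(L_m,L_n)=\Hom_B(I^{(m)},I^{(n)})=I^{(n-m)}$ inside the function field.
Kawamata--Viehweg vanishing \cite[Theorem~1-2-5, Remark~1-2-6]{KMM} gives $H^i(X,L_n)=0$ for $i>0$ and $n\ge0$.
By Grothendieck duality, $\RG(X,L_{-1})\cong\RHom_B(I,B)=I^*$, because $I$ is MCM and $B$ is Gorenstein. Thus
\begin{equation}\label{vanishing}
\RG(X,L_n)=I^{(n)}\qquad(n\ge-1).
\end{equation}

\emph{Step 3: a locally split resolution of $L_2$.}
A finite projective resolution of the $\End_B(T)$-module $\Hom_B(T,I^{(2)})$ yields an exact sequence
\begin{equation}\label{resolution}
0\to T_r\to\cdots\to T_0\to I^{(2)}\to0,\qquad T_i=B^{\oplus a_i}\oplus I^{\oplus b_i},
\end{equation}
which stays exact under $\Hom_B(T,-)$. The same matrices define a complex
\[
C=(E_r\to\cdots\to E_0\to L_2),\qquad E_i=L_0^{\oplus a_i}\oplus L_1^{\oplus b_i},
\]
on $X$, with $L_2$ in degree zero. It is the cone of a map $E_\bullet\to L_2$.
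We claim that each stalk $C_x$ is contractible.

Let $j\in\{0,1\}$. The terms of the complex $\sHom(L_j,C)$ are sums of sheaves $L_n$ with $n\ge-1$. By \eqref{vanishing} and the choice of \eqref{resolution}, its hypercohomology vanishes.
Its terms are Cohen--Macaulay and $\omega_X\cong\calO_X$, so its Grothendieck dual is, up to shift, the termwise dual $\sHom(C,L_j)$. Hence this complex also has no hypercohomology.
Filtering $E_\bullet$ by its terms, we find that the total complex $\sHom^\bullet(C,E_\bullet[1])$ has no hypercohomology.

The projection $p\colon C\to E_\bullet[1]$ is a global $0$-cocycle of that complex. Its class in hypercohomology is zero, and therefore so is its class in the cohomology of each stalk. In other words, $p_x$ is null-homotopic.
It follows that
\[
L_{2,x}\cong E_{\bullet,x}\oplus C_x
\]
in the homotopy category of $\calO_{X,x}$-modules.
The left side is indecomposable, since its endomorphism ring is $\calO_{X,x}$. The complex $E_{\bullet,x}$ is non-zero, since the alternating sum of its ranks is one. This proves the claim.

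\emph{Step 4: $D$ is Cartier.}
Put $a=\sum(-1)^ia_i$ and $b=\sum(-1)^ib_i$. Taking ranks and determinants in \eqref{resolution} gives $a+b=1$ and $2[I]=b[I]$. As $I\not\cong I^*$, we have $b\ne0$.
By Step 3,
\[
L_{2,x}\oplus\bigoplus_{i\text{ odd}}E_{i,x}\cong\bigoplus_{i\text{ even}}E_{i,x}
\]
for each $x\in X$. The modules $L_{n,x}$ have local endomorphism rings, so the Krull--Schmidt theorem applies.
If $L_{1,x}$ were not free, it would be isomorphic to neither $L_{0,x}$ nor $L_{2,x}$, and comparing its multiplicities would give $b=0$.
Therefore $L\coloneqq L_1$ is a line bundle, and \eqref{vanishing} gives (b).

\emph{Step 5: the closed fibre.}
The module $I$ is not free, so $\pi$ is not an isomorphism. As $B$ is normal, $\dim F\ge1$.
The Hilbert polynomial $P(n)=\chi(F,L^n|_F)$ has degree $\dim F$. The complex $C\otimes L^n|_F$ is exact by Step 3, so
\[
P(n+2)=b\,P(n+1)+(1-b)\,P(n).
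\]
With $\tau$ the shift operator, this reads $(\tau-b+1)(\tau-1)P=0$.
If $b\neq2$, then $\tau-b+1$ is injective on polynomials and $P$ is constant, which is false. So $b=2$, the polynomial $P$ is linear, and $\dim F=1$.

Consequently $H^2(X,-)$ vanishes on coherent sheaves, and $H^1(X,-)$ is right exact.
By \eqref{vanishing}, the sheaves $\calO_F$, $L^{-1}|_F$, $\fkm\calO_X$ and $\fkm L$ have no $H^1$, since they are quotients of sums of copies of $L^{-1}$, $\calO_X$ and $L$.
In particular $B\to H^0(F,\calO_F)$ is surjective, so $P(0)=1$.
Hence $P(n)=1+\delta n$, where $\delta\ge1$ is the sum of the degrees of $L$ on the one-dimensional components of $F$, counted with multiplicity. Now
\[
0\le\dim_kH^0(F,L^{-1}|_F)=P(-1)=1-\delta.
\]
Thus $\delta=1$ and $H^0(F,L^{-1}|_F)=0$.
The second equality shows that $F$ has no isolated or embedded points, and the first then shows that $F$ is integral. Its arithmetic genus is zero, so $F\cong\PP^1$ and $L|_F\cong\calO(1)$.

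Finally, $H^1(X,\fkm L)=0$, so a basis of $H^0(F,\calO(1))$ lifts to two sections of $L$. They generate $L$ along $F$, which contains all closed points of $X$. So they generate $L$.
\end{proof}

\subsection{The complete local case}

\begin{proof}[Proof of Theorem~\ref{two}]
The ``if'' part is contained in Lemma~\ref{hypersurface}.
Suppose that $T=S\oplus I$ gives an NCCR $\Lambda$. Let $\fkm$ be the maximal ideal of $S$ and $d=\dim S$. Since $I$ is not free, $d\ge2$.

\emph{Step 1: $S$ is Gorenstein.}
The module $T$ is MCM, being a summand of $\Lambda$. So the $\Lambda$-module $\Hom_S(T,\omega_S)$ is MCM, hence projective. As $S$ is a summand of $T$, this means that $\omega_S\in\add_ST$.
The module $T^*$ gives the NCCR $\Lambda^{\rm op}$, so also $\omega_S\in\add_ST^*$. Since $I\not\cong I^*$, we get $\omega_S\cong S$.

\emph{Step 2: passage to a variety.}
Choose a Noether normalization $A_0=k[[y_1,\dots,y_d]]\subset S$. Then $S$, $I$ and $I^*$ are free $A_0$-modules.
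The commutative algebra structure of $S$, the module structures of $I$ and $I^*$, and the pairing $I\otimes_SI^*\to S$ are given by finitely many structure constants in $A_0$, subject to finitely many polynomial equations.
By Popescu's theorem \cite{Pop}, $A_0$ is a filtered colimit of smooth $k[y_1,\dots,y_d]$-algebras. So all these data are defined over one such algebra. Let $A$ be its localization at the preimage of the maximal ideal of $A_0$.

We obtain a commutative $A$-algebra $B$ and $B$-modules $I_B,I_B'$, all finite and free over $A$, together with a pairing $I_B\otimes_BI_B'\to B$. Their base change to $A_0$ gives the original data.
The ring $A$ is regular with residue field $k$. The ring $B$ is local, since its closed fibre over $A$ is $S/(y_1,\dots,y_d)$.
The map $\widehat A\to A_0$ is a surjection of regular local rings, so its kernel is generated by a regular sequence $z=(z_1,\dots,z_s)$, and $\widehat B/(z)=S$.
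By Lemma~\ref{deform} and faithful flatness of completion, $B$ is a normal Gorenstein domain of dimension $d+s$, we have $I_B'\cong I_B^*$, and $B\oplus I_B$ gives an NCCR. Also $I_B\not\cong I_B^*$, as $I\not\cong I^*$.
Let $X$, $L$ and $F$ be given by Proposition~\ref{small} for $(B,I_B)$.

\emph{Step 3: a resolution of $S$.}
Put $\widehat X=X\times_B\Spec\widehat B$ and $Y=V(z)\subset\widehat X$. The projective morphism $Y\to\Spec S$ has closed fibre $F$, so all its fibres have dimension at most one.
By Proposition~\ref{small}(a) it is an isomorphism over the locus where $I\otimes_SI^*\to S$ is surjective, whose complement has dimension at most $d-2$. Hence $\dim Y\le d$.
At each closed point, $\widehat X$ is Cohen--Macaulay of dimension $d+s$. So $z$ is a regular sequence on $\widehat X$, and $Y$ has dimension $d$ at each closed point.
The Koszul resolution of $\calO_Y$ and Proposition~\ref{small}(b) now give
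\[
\RG(Y,L^n|_Y)=I^{(n)}\qquad(n=-1,0,1).
\]
Thus $E\coloneqq\calO_Y\oplus L|_Y$ satisfies $\RHom_Y(E,E)=\Lambda$.

Let $x\in Y$ be a closed point, with skyscraper sheaf $\calO_x$. A finite projective resolution of the $\Lambda$-module $\Hom_Y(E,\calO_x)$ gives a bounded complex in $\add E$ with a map to $\calO_x$, whose cone $K$ satisfies $\RHom_Y(E,K)=0$.
As $L$ is generated by two sections, there are exact sequences $0\to L^{n-1}\to(L^n)^{\oplus2}\to L^{n+1}\to0$. So $\RHom_Y(L^n|_Y,K)=0$ for all $n$, and $K=0$ by ampleness.
Therefore $\calO_x$ has finite projective dimension, and $Y$ is regular.

\emph{Step 4: cutting down to a surface.}
It follows that $\widehat X$ and $X$ are regular, and that $z$ is part of a regular system of parameters of $\widehat X$ at each point of $F$.
Hence the conormal bundles of $F$ fit into an exact sequence
\[
0\to\calO_F^{\oplus s}\to\calN^*_{F/X}\to\calN^*_{F/Y}\to0.
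\]
Since $\omega_X\cong\calO_X$ and $F\cong\PP^1$, adjunction shows that $\calN^*_{F/X}$ has degree two.
So $\calN^*_{F/Y}=\fkm\calO_Y/\fkm^2\calO_Y$ has degree two and rank $d-1$, and it is generated by the image of $\fkm$.

If a vector bundle of rank at least two on a curve is generated by a space of sections, then a general member of that space vanishes nowhere.
Applying this $d-2$ times, we find $t=(t_1,\dots,t_{d-2})$ in $\fkm$ spanning a trivial subbundle of $\calN^*_{F/Y}$ of rank $d-2$. The quotient is $\calO(2)$.
Then $t$ is a regular sequence on $Y$, and $Y'\coloneqq V(t)\subset Y$ is a connected regular surface on which $F$ has self-intersection $-2$.

The complex $\RG(Y',\calO_{Y'})$ has no cohomology in negative degrees. It is also quasi-isomorphic to the Koszul complex of $t$ on $S$, which has none in positive degrees.
So $t$ is a regular sequence on $S$, and $\RG(Y',\calO_{Y'})=S/(t)$.
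Thus $S/(t)$ is a normal domain of dimension two with a rational singularity, resolved by $Y'$, and the exceptional curve is a single smooth rational $(-2)$-curve.
This is the $A_1$ singularity \cite{Art}:
\[
S/(t)\cong k[[u,v,w]]/(uv-w^2).
\]

\emph{Step 5: the equation.}
Lifting $u,v,w$ to $S$, we get a surjection $k[[u,v,w,t]]\to S$. Its kernel is a height one prime, so it has a generator, which we may take congruent to $uv-w^2$ modulo $(t)$.
By the Morse lemma with parameters, a change of coordinates brings this generator to the form $uv-w^2+h$ with $h\in(t)k[[t]]$.
Since $I$ is MCM of rank one and $I\not\cong I^*$, Lemma~\ref{hypersurface} shows that $h=g^2$ with $g\neq0$, and that $I\cong I_+$ or $I\cong I_-$.
\end{proof}

\section{\bf The classification and its application to dimer models}\label{sec_main}

We now prove the main theorem. Call a cover $S$ of $R$ \emph{maximal} if $S$ has no non-trivial covers.
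The normalization of $R$ in the compositum of two covers is a cover of both, so a maximal cover is unique up to $R$-isomorphism if it exists.

\begin{theorem}\label{main}
Let $R$ be a singularity of dimension $d$, and let $M\in\refl R$.
\begin{enumerate}[\rm(1)]
\item $M$ gives a steady NCCR if and only if $R$ has a Galois cover $S\cong k[[x_1,\dots,x_d]]$ with $\add_RM=\add_RS$.
\item $M$ gives a semi-steady NCCR that is not steady if and only if $R$ has a Galois cover $S\cong S_g$ whose Galois group preserves the isomorphism class of $I_+$, and $\add_RM$ equals $\add_R(S\oplus I_+)$ or $\add_R(S\oplus I_-)$.
\end{enumerate}
In both cases $S$ is the maximal cover of $R$. In particular no ring $R$ occurs in both cases.
The number of isomorphism classes of basic modules giving semi-steady NCCRs of $R$ is one in case {\rm(1)} and two in case {\rm(2)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{structure}, $M$ is steady if and only if $\add_RM=\add_RS$ for a Galois cover $S$.
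By Lemma~\ref{galois}(b), such a module gives an NCCR if and only if $S=\End_S(S)$ is regular. This proves (1).

By Theorem~\ref{structure} again, $M$ is semi-steady and not steady if and only if $\add_RM=\add_R(S\oplus I)$, where $S$ is a Galois cover and $I\not\cong I^*$ is a rank one reflexive $S$-module whose class is invariant under the Galois group.
By Lemma~\ref{galois}(b) and Theorem~\ref{two}, such a module gives an NCCR if and only if $(S,I)\cong(S_g,I_\pm)$. As $I_-\cong I_+^*$, the class of $I_-$ is invariant exactly when that of $I_+$ is. This proves (2).

A regular ring $S$ has no non-trivial covers, by Zariski--Nagata purity.
The singular locus of $S_g$ is $V(u,v,w,g)$, which has codimension three. Local complete intersections of dimension at least three are pure, that is, finite \'etale covers of the punctured spectrum extend to the whole spectrum \cite[Expos\'e~X, Th\'eor\`eme~3.4]{SGA2}.
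Applying these two purity theorems at the generic points of the branch locus, we see that each cover of $S_g$ is \'etale, and hence trivial. So $S$ is maximal in both cases.

Thus $S$ is determined by $R$, which gives the count in case (1).
In case (2), $I_+$ and $I_-$ are the only non-free MCM $S$-modules of rank one, so there are at most two possibilities for $\add_RM$. They are dual to each other. They are distinct, because a semi-steady module with $\add_RM=\add_RM^*$ is steady.
\end{proof}

A finite group of $k$-automorphisms of $k[[x_1,\dots,x_d]]$ is linear in suitable coordinates. Conversely, for each finite $G\subset\GL(d,k)$ the module $k[[x_1,\dots,x_d]]$ gives a steady NCCR of its ring of invariants \cite[Example~2.3]{IN}. So Theorem~\ref{main_intro} follows.

Since $S_g$ is singular in codimension three and covers are \'etale over the regular locus, we also obtain the following.

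\begin{corollary}
Suppose that the singular locus of a singularity $R$ has codimension at least four. Then $R$ has a semi-steady NCCR if and only if it is a quotient singularity.\qed
\end{corollary}

We turn to toric singularities; see \cite{CLS} for the standard facts used here.
Let $\sfN\cong\ZZ^d$ be a lattice with dual $\sfM$. Let $\sigma\subset\sfN\otimes\RR$ be a $d$-dimensional strongly convex rational polyhedral cone with primitive ray generators $v_1,\dots,v_n$, and put $R=k[[\sigma^\vee\cap\sfM]]$.
The monomials of $P=k[[x_1,\dots,x_n]]$ have classes in $\Cl(R)=\ZZ^n/\sfM$. Write $P_\chi$ for the closed span of the monomials of class $\chi$.
Then $R=P_0$, the $P_\chi$ are the rank one reflexive $R$-modules, and $\Hom_R(P_\chi,P_{\chi'})=P_{\chi'-\chi}$.

\begin{corollary}\label{toric}
Let $R$ be a toric singularity as above.
\begin{enumerate}[\rm(1)]
\item $R$ has a steady NCCR if and only if $n=d$.
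\item $R$ has a semi-steady NCCR that is not steady if and only if $n=d+1\ge4$ and, after renumbering, $v_1+v_3=v_2+v_4$.
In this case define $\deg\colon\Cl(R)\to\ZZ$ by giving $x_1,\dots,x_n$ the degrees $1,-1,1,-1,0,\dots,0$. The basic modules giving semi-steady NCCRs are
\[
\bigoplus_{\deg\chi\in\{0,1\}}P_\chi\qquad\text{and}\qquad\bigoplus_{\deg\chi\in\{0,-1\}}P_\chi.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $S$ be the sum of the $P_\chi$ with $\chi$ torsion. This is the toric singularity of $\sigma$ for the lattice $\sum\ZZ v_i$. It is a Galois cover of $R$, whose group acts by rescaling monomials.
We recall why it is maximal.

We have $S=P^H$ for $H=\Hom(\Cl(R)/\text{torsion},k^\times)$. An element of $P$ that is integral over $S$ has a finite $H$-orbit, so it is fixed, because $H$ is divisible. Thus $S$ is integrally closed in $P$.
Let $\fkp$ be a height one prime of $P$, and choose $i$ such that $x_j\notin\fkp$ for all $j\ne i$. A lattice point in the relative interior of the facet $\sigma^\vee\cap v_i^\perp$ gives a monomial $f\in S\setminus\fkp$ such that $S[1/f]$ is regular.
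Hence, for each cover $S'$ of $S$, the algebra $S'\otimes_SP$ is \'etale over $P$ in codimension one. By purity, the normalization of a component dominating $\Spec P$ is $\Spec P$ itself.
This gives an $S$-algebra embedding $S'\to P$, so $S'=S$.

The ring $S$ is regular if and only if $n=d$. With Theorem~\ref{main}, this proves (1).

Suppose that $S\cong S_g$. Then the monoid defining $S$ has $d+1$ minimal generators $y_i$, and their relations are generated by one binomial whose two monomials have disjoint supports.
Its quadratic part has rank at least three, so it is $y_1y_2-y_3^2$ or $y_1y_2-y_3y_4$. The first is singular in codimension two, while $S_g$ is not.
So $\sigma$ is the product of the cone of the conifold and an orthant. Hence $n=d+1$ and $v_1+v_3=v_2+v_4$ after renumbering.

Conversely, if this holds, then the kernel of $\deg$ is the torsion subgroup, and
\[
S=k[[x_1x_2,\,x_3x_4,\,x_1x_4,\,x_2x_3,\,x_5,\dots,x_n]]\cong S_{t_1}.
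\]
The ideals $I_\pm$ correspond to $(x_1x_2,x_1x_4)$ and $(x_1x_2,x_2x_3)$. They are stable under the Galois group, and are isomorphic to the parts of $P$ of degree $-1$ and $1$. Now (2) follows from Theorem~\ref{main}.
\end{proof}

Finally, let $\Gamma$ be a consistent dimer model without bivalent nodes, as in \cite[Section~3]{Nak}. Thus $\Gamma$ is a bipartite cell decomposition of the two-torus, with sets of nodes, edges and faces $\Gamma_0,\Gamma_1,\Gamma_2$, and every node has valency at least three.
Its dual quiver $Q$ has a vertex for each face, an arrow for each edge, and an oriented cycle around each node. The signed sum of these cycles is a potential.
The complete Jacobian algebra $\calP$ is an NCCR of its center $R$, a $3$-dimensional Gorenstein toric singularity (\cite{Bro,IU}; see \cite[Theorem~3.9]{Nak}).
We say that $\Gamma$ gives a semi-steady NCCR if $\calP\cong\End_R(M)$ for a semi-steady module $M$.

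\begin{corollary}\label{dimer}
For a consistent dimer model $\Gamma$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $\Gamma$ gives a semi-steady NCCR that is not steady.
\item $\Gamma$ is homotopy equivalent to a square dimer model.
\end{enumerate}
Hence $\Gamma$ gives a semi-steady NCCR if and only if it is regular.
\end{corollary}

\begin{proof}
In view of Theorem~\ref{known}, it suffices to prove (1)$\Rightarrow$(2).
The algebra $\calP$ is basic. By Corollary~\ref{toric}, after renumbering the rays, we have $n=4$ and $\calP\cong\End_R(M)$ with $M=\bigoplus_{\deg\chi\in\{0,1\}}P_\chi$.
The cycles in the potential have length at least three, so the arrows of $Q$ form a basis of $\operatorname{rad}\calP/\operatorname{rad}^2\calP$.
Another basis consists of the non-constant monomial maps between summands of $M$ that are not composites of two such maps.

Consider a non-constant monomial map between summands of $M$ starting at $P_\chi$. If $\deg\chi=0$, the monomial has non-negative degree. So it is divisible by $x_1$ or $x_3$, and multiplication by either variable maps $P_\chi$ to a summand of $M$. If $\deg\chi=1$, the same holds with $x_2$ and $x_4$.
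Therefore the arrows of $Q$ correspond to $x_1,x_3$ at each vertex of degree zero, and to $x_2,x_4$ at each vertex of degree one.
In particular $Q$ is bipartite, and every vertex has two incoming and two outgoing arrows.

It follows that every face of $\Gamma$ has four sides, so $|\Gamma_1|=2|\Gamma_2|$. Euler's formula on the torus gives $|\Gamma_0|=|\Gamma_2|$, and so the average valency of a node is four.
The valency of a node is the length of a cycle in the bipartite quiver $Q$. So it is even, and hence at least four. Thus every node has valency four.

Realize each face as a unit square. Four squares meet at each node, so this defines a flat metric on the torus. Its universal cover is the Euclidean plane, tiled edge-to-edge by unit squares. Hence $\Gamma$ is homotopy equivalent to a square dimer model.
\end{proof}

\section{\bf Examples}\label{sec_ex}

\begin{example}
Let $d=3$. After a change of coordinate, $g=t^m$ for some $m\ge1$, and $S_g$ is the simple singularity $uv=w^2-t^{2m}$ of type $A_{2m-1}$.
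Its semi-steady NCCRs appear in \cite[Example~2.7]{Nak}.
Theorem~\ref{main} shows that in dimension three, every semi-steady NCCR that is not steady is Morita equivalent to a crossed product of one of these algebras by a finite group.
\end{example}

\begin{example}
The invariance of the class of $I_+$ cannot be dropped.
The involution $(u,v,w,t)\mapsto(-u,-v,-w,t)$ of the conifold $S=k[[u,v,w,t]]/(uv-w^2+t^2)$ fixes only the closed point and exchanges $I_+$ and $I_-$.
Its ring of invariants has maximal cover $S$, and has no semi-steady NCCR by Theorem~\ref{main}.
\end{example}

\begin{example}
Semi-steady NCCRs need not be splitting, even when the Galois group is abelian.
Write the conifold as $S=k[[x,y,z,t]]/(x^2+y^2+z^2-t^2)$, and let $G\cong(\ZZ/2\ZZ)^2$ change the signs of an even number of $x,y,z$.
This action is free in codimension one. With $a=x^2$, $b=y^2$ and $c=xyz$, the ring of invariants is the $cD_4$ singularity
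\[
R=k[[a,b,c,t]]/\bigl(c^2-ab(t^2-a-b)\bigr).
\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and let $I$ be the cokernel of $t-x\sigma_1-y\sigma_2-z\sigma_3$ on $S^{\oplus2}$. It is one of the modules $I_\pm$.
The non-trivial elements of $G$ act on this matrix as conjugation by the $\sigma_i$, so they lift to pairwise anticommuting semilinear involutions of $I$.
Hence $S\oplus I$ gives a semi-steady NCCR of $R$ that is not steady.

Modulo its radical, the crossed product $\End_R(I)$ is the algebra of $2\times2$ matrices over $k$. So $I\cong N^{\oplus2}$ for an indecomposable $R$-module $N$ of rank two, whereas $S$ is a sum of four non-isomorphic $R$-modules of rank one.
The two basic modules giving semi-steady NCCRs of $R$ therefore have five summands, of ranks $1,1,1,1,2$.
In particular, the statement in \cite[Lemma~2.5]{Nak} that the number of summands is even does not extend beyond splitting modules, the case in which it is used there.
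\end{example}

\end{document}
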